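\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathop{\mathsf{E}}}
\newcommand{\eps}{\epsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Approximation Schemes for\\ Minimum Expectation Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sl min-min expectation selection problem} asks for $k$ out of $n$
independent discrete random variables whose minimum has the least expectation.
Eppstein and Lueker gave an approximation scheme when the number $d$ of values
is fixed, and ruled out constant ratios when it is not.  We determine the
tradeoff between ratio and running time.  Let $R$ be the ratio of the largest
value to the smallest positive one, and let $N$ be the input length.  For every
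$d$, ratio $1+\eps$ can be achieved in time $R^{O(1/\sqrt\eps)}N^{O(1)}$, and
ratio $r\ge2$ in time $R^{O(1/\log r)}N^{O(1)}$.  These bounds, and a refinement
that takes $d$ into account, are optimal up to the constant in the exponent
unless $\mathrm{FPT}=\mathrm{W}[1]$.  For maximizing or minimizing the expected
maximum we obtain time $2^{O(1/\sqrt\eps)}N^{O(1)}$, which is optimal in the
same sense.  The max-min problem has the same approximation scheme as the
min-min problem, but for unrestricted $R$ it is NP-hard to approximate within
$d^{1-\eta}$; this answers a question of Eppstein and Lueker.
\end{abstract}

\section{Introduction}

Let $Y_1,\ldots,Y_n$ be independent random variables with values among
$0\le l_0<l_1<\cdots<l_{d-1}$.  The values and probabilities are rational, and
$N$ is the length in bits of the input, including the desired approximation
ratio.  In the {\sl min-min expectation subset selection problem}
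\cite{EL} we seek a set $S$ of $k\ge1$ indices that minimizes
\[
\E\Bigl[\min_{i\in S}Y_i\Bigr].
\]
For example, we may send a request to $k$ of $n$ servers and wait for the first
answer.  The {\sl max-min}, {\sl min-max} and {\sl max-max} problems are named
in the same way: the first word is the direction of optimization and the second
is the statistic.  In the {\sl binary} form of each problem the variables come
in pairs, and one is chosen from every pair.

Eppstein and Lueker \cite{EL} achieved ratio $1+\eps$ for the min-min problem in
time $O(n(nN/\eps)^{d-1})$, and showed that every constant ratio is NP-hard when
$d$ is variable.  They solved the max-min problem for fixed $d$ and left it open
for variable $d$.  Goel, Guha and Munagala \cite{GGM} (see also \cite{WGW})
extended the min-min hardness to ratios polynomial in $d$.  They also considered
variables with prices and integer values in $[0,M]$, and achieved ratio $1+\eps$
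while exceeding the budget by a factor $O(\log\log M)$.  For the max-max problem,
also called non-adaptive ProbeMax, Chen et al.\ \cite{Chen} gave an approximation
scheme.  Segev and Singla \cite{SS} and Mehta et al.\ \cite{MNPR} gave schemes
with time $f(\eps)N^{O(1)}$, for rapidly growing $f$; in \cite{MNPR}, for
instance, $f$ is doubly exponential.  Liu \cite{Liu} recently gave schemes with
time $n^{f(\eps)}$ for a class of problems that includes min-max.

Define the {\sl spread} of an instance to be $l_{d-1}$ divided by the smallest
positive value, and let $R\ge3$ be an upper bound on it.  For a ratio $r>1$ put
\begin{equation}\label{eq:B}
\lambda=\operatorname{arccosh}r,\qquad
m=\Bigl\lceil\frac{\ln R}{\lambda}\Bigr\rceil,\qquad
q=\min(d,m),\qquad B=\Bigl(\frac{2m}{q}\Bigr)^{q}.
\end{equation}
Here $\lambda=\Theta(\sqrt{r-1})$ for $r\le2$ and $\lambda=\Theta(\log r)$ for
$r\ge2$.  Also $m\le B\le e^m$.

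Our main result, in Section~\ref{sec:bounded}, is that \emph{ratio $r$ for the
min-min problem can be achieved deterministically in time $B^{O(1)}N^{O(1)}$,
and not in time $B^{o(1)}N^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$}.
Both halves hold for the subset and the binary form.  Thus the problem has a
polynomial time approximation scheme for all $d$ whenever the values are
polynomially bounded integers.  The algorithm can also respect a budget exactly,
so in that case the overspending in \cite{GGM} is unnecessary.  For arbitrary
values it gives ratio $\max(2,R^{1/\log N})$ in polynomial time.  Since
$\ln R=O(N)$, it is a fully polynomial scheme for fixed $d$, although our
constants are large and the scheme of \cite{EL} can be faster in that case.

The same algorithm gives ratio $1+\eps$ in time $R^{O(1/\sqrt\eps)}N^{O(1)}$ for
the max-min problem, and in time $2^{O(1/\sqrt\eps)}N^{O(1)}$ for the max-max and
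min-max problems.  We prove matching lower bounds, as $\eps\to0$, for the subset
forms of these three problems; we leave the corresponding question for their
binary forms open.  In Section~\ref{sec:unbounded} we settle the max-min problem
with variable $d$.

Lower bounds of this shape have usually been derived from the Exponential Time
Hypothesis, which has recently been reported to be false \cite{OpenAI,MP}.  We
assume only $\mathrm{FPT}\ne\mathrm{W}[1]$, as in \cite{Molter}.  That is, we
assume that a $\kappa$-clique in a graph with $\nu$ vertices cannot be detected
in time $f(\kappa)\nu^{O(1)}$ for any computable $f$ \cite{DF}.  As usual in this
setting, limits and $o(\cdot)$ terms are taken to converge at a computable rate.

We will repeatedly use the identity
\begin{equation}\label{eq:parts}
\E\Bigl[\min_{i\in S}Y_i\Bigr]
=l_0+\sum_{j=1}^{d-1}(l_j-l_{j-1})\prod_{i\in S}\Pr\{Y_i\ge l_j\}.
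\end{equation}

\section{Bounded $R$}\label{sec:bounded}

\subsection{Lower bounds}

The NP-completeness proof in \cite{EL} tests one equation by means of the
function $e^x+e^{-x}$.  We use the same device to test many equations at once.

\begin{lemma}\label{lem:gadget}
Let $a(1),\ldots,a(n)\in\{0,\ldots,U\}^P$ with $U\ge1$, let
$\theta\in\{0,\ldots,kU\}^P$, and let $e^\alpha>1$ be rational.  There are random
variables $Y_1,\ldots,Y_n$ with values among $0$ and $2P+2$ numbers in
$[\frac12,2e^{2\alpha kPU}]$ such that, whenever $|S|=k$,
\begin{equation}\label{eq:cosh}
\E\Bigl[\min_{i\in S}Y_i\Bigr]=1+\frac1P\sum_{g=1}^P\cosh(\alpha\Delta_g),
\qquad\text{where }\Delta=\sum_{i\in S}a(i)-\theta .
\end{equation}
There is also a binary instance on the same values whose selections correspond
to the sets $S\subseteq\{1,\ldots,n\}$.  Up to a common factor, its objective is
\eqref{eq:cosh} if $|S|=k$ and at least $1+\cosh\alpha$ otherwise.  The
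construction takes time polynomial in $n,k,P,U$ and the length of $e^\alpha$.
\end{lemma}

\begin{proof}
Let $A=PU$.  For $g\le P$ put $\phi_g(i)=(g-1)U+a_g(i)$,
$\theta'_g=k(g-1)U+\theta_g$ and $\omega_g=1/P$.  Put $\phi_{P+1}(i)=A$,
$\theta'_{P+1}=kA$ and $\omega_{P+1}=1$.  Let $l_0=0$, and let
$j=1,\ldots,2P+2$ correspond in order to the pairs
$(\sigma,g)=(-,P+1),\ldots,(-,1),(+,1),\ldots,(+,P+1)$.  Set
\[
\Pr\{Y_i\ge l_j\}=e^{-\alpha(A+\sigma\phi_g(i))},\qquad
l_j-l_{j-1}=\tfrac12\,\omega_g\,e^{\alpha(kA+\sigma\theta'_g)} .
\]
The probabilities are valid because $0\le\phi_1(i)\le\cdots\le\phi_{P+1}(i)=A$.
For $|S|=k$, the two terms of \eqref{eq:parts} with a given $g$ add up to
\begin{equation}\label{eq:term}
\omega_g\cosh\Bigl(\alpha\Bigl(\sum_{i\in S}\phi_g(i)-\theta'_g\Bigr)\Bigr),
\end{equation}
which gives \eqref{eq:cosh}.  For the binary form, pair each $Y_i$ with a variable
that equals $l_{2P+2}$ with probability $e^{-\alpha A}$ and is 0 otherwise.  The
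two terms then add up to $e^{-\alpha(n-k)A}$ times \eqref{eq:term}, for every
$S$.  If $|S|\ne k$, then \eqref{eq:term} is at least $\cosh\alpha$ for $g=P+1$.
\end{proof}

For $R\ge16$, these instances have spread at most $R$ provided that
\begin{equation}\label{eq:fit}
4\alpha kPU\le\ln R .
\end{equation}
We also need a result of Naor and Naor \cite{NN}: given $n\ge2$ and $0<\eta<1$,
one can compute, in time polynomial in $n$ and $1/\eta$, a set of $n$
{\sl codewords} in $\{\pm1\}^z$, with $z=O(\eta^{-O(1)}\log n)$, whose pairwise
inner products are at most $\eta z$ in absolute value.  Encoding cliques by
vector sums, and using codes to create a gap, are known techniques; see
\cite{ALW,Lin}.

The next theorem covers any way of letting the three parameters vary, as long
as $d$ grows.  For example, it excludes time $R^{o(1)}N^{O(1)}$ for each fixed
$r$, and time $2^{o(1/\sqrt\eps)}N^{O(1)}$ for $R=16$.

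\begin{theorem}\label{thm:lower}
Assume $\mathrm{FPT}\ne\mathrm{W}[1]$.  Let $d(s)$, $R(s)\ge16$ and $r(s)>1$ be
computable in time $2^{o(s)}$, with $d(s)\to\infty$ and $\log B=\Theta(s)$.  Then
no algorithm with running time $2^{o(s)}N^{O(1)}$ achieves ratio $r(s)$ for the
min-min problem, in either form, on instances with at most $d(s)$ values and
spread at most $R(s)$.
\end{theorem}

\begin{proof}
Note that $q\to\infty$, and hence $m=2^{o(s)}$.  Suppose we are asked whether a
graph with $\nu$ vertices has a $\kappa$-clique, where $\kappa\ge3$.  We may
assume that $\nu$ is large in terms of $\kappa$.  Give each vertex a codeword
with $\eta=1/2$, written in 0s and 1s; any two differ in at least $z/4$ places.

An {\sl item} of type $\{i,j\}\subseteq\{1,\ldots,\kappa\}$ assigns two adjacent
vertices to the indices $i$ and $j$.  Let $k=\binom\kappa2$ be the number of
types.  Each item receives a 0--1 vector made of blocks of length $z$.  There is
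one block for each type, in which the items of that type have all 1s.  There is
also one block for each $i$ and each pair $j<j'$ of other indices.  In it, an item
of type $\{i,j\}$ has the codeword of the vertex that it assigns to $i$, and an
item of type $\{i,j'\}$ has the complement of the codeword of the vertex that it
assigns to $i$.  All other entries are 0.  The vectors have length
$D=O_\kappa(\log\nu)$.

A $\kappa$-clique gives $k$ items whose sum is the all-ones vector.  If there is
no clique, then any $k$ items either miss a type or disagree about some index.
Their sum then differs from 1 in at least $z/4\ge\gamma D$ places, where
$0<\gamma\le1$ depends only on $\kappa$.

Let $s=\lceil C\log\nu\rceil$, with $C$ to be chosen depending on $\kappa$.  Put
\[
b=\max\bigl(1,\lfloor\log_{k+1}(m/q)\rfloor\bigr),\qquad
P=\lceil D/b\rceil,\qquad U=(k+1)^b\le(k+1)m/q .
\]
Divide the $D$ places into $P$ groups of at most $b$, and read each group as a
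number in base $k+1$.  This turns the items into vectors $a(i)$ and the all-ones
vector into $\theta$.  Adding $k$ items causes no carries.  So if there is a
clique we can make $\Delta=0$, and otherwise $\Delta$ always has at least
$\max(1,\gamma D/b)\ge\gamma P/2$ nonzero entries.

Since $\cosh(c\lambda)-1\ge c^2(r-1)$ for $c\ge1$, we can choose
$\alpha=\Theta_\kappa(\lambda)$, with $e^\alpha$ a rational of length $2^{o(s)}$,
so that $\frac\gamma4(\cosh\alpha-1)>r-1$.  In both instances of
Lemma~\ref{lem:gadget}, the optimum (apart from the common factor) is then 2 if
there is a clique, and more than $2r$ if there is none.

It remains to check the parameters.  We have
$qb=\Omega_\kappa(\log B)=\Omega_\kappa(C\log\nu)$, so
$P/q\le1/q+O_\kappa(1/C)$.  By taking $C$ and then $\nu$ large, we can make $P/q$
smaller than any prescribed function of $\kappa$.  This gives $2P+3\le d$.  It also
gives \eqref{eq:fit}, because $\alpha kPU=O_\kappa(\lambda mP/q)$ and
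$\lambda m\le2\ln R$.  Finally $N\le\nu^{O(1)}2^{o(s)}$, and $2^{o(s)}\le\nu$ for
large $\nu$.  The supposed algorithm would therefore decide the clique problem in
time $f(\kappa)\nu^{O(1)}$.
\end{proof}

\begin{theorem}\label{thm:lower2}
Assume $\mathrm{FPT}\ne\mathrm{W}[1]$.  The max-max and min-max subset problems
cannot be approximated within $1+\eps$ in time $2^{o(1/\sqrt\eps)}N^{O(1)}$.
If $\eps(s)\to0$ and $R(s)\ge16$ are computable in time $2^{o(s)}$ and
$(\ln R)/\sqrt\eps=\Theta(s)$, then the max-min subset problem with spread at
most $R(s)$ cannot be approximated within $1+\eps(s)$ in time $2^{o(s)}N^{O(1)}$.
\end{theorem}

\begin{proof}
For max-max, use the previous proof with $R=16$, $d=s$, $\eps=s^{-2}$ and
$r=1+4\eps$.  By \eqref{eq:fit} all values are at most 8.  Replace each $Y_i$ by
$8-Y_i$.  The largest expected maximum is 6 if there is a clique and less than
$6-8\eps$ otherwise.

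For max-min, let $\kappa\ge4$ and $k=\kappa+\binom\kappa2$, and let the items be
the vertices and edges of the graph.  For a set $S$ of $k$ items let $I(S)$ count
the incident vertex--edge pairs in $S$.  A clique gives $I(S)=\kappa(\kappa-1)$,
and all other sets give less.  Indeed, if $S$ has more than $\kappa$ vertices then
it has fewer than $\binom\kappa2$ edges.  If it has $\kappa-i$ vertices then
$I(S)\le\binom\kappa2+i+\binom{\kappa-i}2$.  This is less than $\kappa(\kappa-1)$
for $1\le i\le\kappa$, and for $i=0$ equality requires a clique.

Let $X=2k^2$ and $\eta=(X+2)^{-2}$.  Take distinct codewords $c_v,c'_v,c''_v$ for
each vertex $v$ and $c_{vw}$ for each edge $vw$, of length $P=O_\kappa(\log\nu)$.
Put
\[
u(v)=Xc_v+c'_v+c''_v,\qquad u(vw)=Xc_{vw}+c_v+c_w,\qquad
\Delta=\sum_{i\in S}u(i).
\]
If the codewords were orthogonal, $\|\Delta\|_2^2/P$ would be $k(X^2+2)+2XI(S)$
plus twice the number of pairs of adjacent edges in $S$.  The true value differs
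from this by at most $\eta k^2(X+2)^2=k^2$.  Hence
\[
-k^2\le\|\Delta\|_2^2/P-k(X^2+2)-2XI(S)\le2k^2 .
\]
So the maximum of $\|\Delta\|_2^2/P$ separates the two cases by at least
$2X-3k^2\ge1$.

Apply Lemma~\ref{lem:gadget} with $a_g(i)=u_g(i)+X+2$, $\theta_g=k(X+2)$,
$U=2X+4$ and $6\sqrt\eps\le\alpha\le12\sqrt\eps$.  Taking $s=\lceil C\log\nu\rceil$
with $C$ large ensures \eqref{eq:fit}.  The objective is
$2+\alpha^2\|\Delta\|_2^2/(2P)+O_\kappa(\alpha^4)$.  For large $\nu$ it is at most
3, and its maximum separates the two cases by at least $\alpha^2/4\ge9\eps$.  So
ratio $1+\eps$ decides the clique problem, and the time is bounded as before.  For
min-max, take $R=16$ and $\eps=s^{-2}$, and again replace $Y_i$ by $8-Y_i$.
\end{proof}

\subsection{Sums of monotone vectors}

The algorithms rest on a lemma that does not involve probability.  There are $n$
{\sl slots} in a row, each offering at most two {\sl options}.  An option has a
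nonnegative rational vector, a nonnegative integer {\sl weight}, and a rational
{\sl price}.  A {\sl partial selection} picks one option from each slot of some
interval, possibly empty; it is a {\sl selection} if it uses all the slots.  Its
vector, weight and price are the sums of those of its options, and we use the
same letter for it and its vector.  We say that $y$ {\sl matches} $x$ if it has
the same interval, the same weight, and no greater price.  In this subsection,
running times omit a fixed polynomial in the input length and the largest total
weight.

We begin with a version of the standard trimming method (see, e.g., \cite{PY}).

\begin{lemma}\label{lem:trim}
Suppose the vectors have $b$ coordinates.  Given $M>0$ and $0<\eta\le1/2$, we can
compute in time $(b/\eta)^{O(b)}$ a list such that every partial selection $x$
with $\|x\|_\infty\le M$ is matched by a listed $y$ with
$\|y-x\|_\infty\le\eta M$.
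\end{lemma}

\begin{proof}
Add $\eta M/n$ to each coordinate of each option.  This does not change $y-x$,
and now $\|x\|_\infty\le2M$.  Let $D=\lceil\log_2n\rceil+1$ and
$\beta=1+\eta/(4D)$.  For each nonempty interval, merge lists along a balanced
binary tree of its slots.  At each node discard any $y$ with $\|y\|_\infty>4M$,
and keep only the cheapest $y$ for each weight and each value of
$(\lfloor\log_\beta y_j\rfloor)_j$.  By induction, the root holds a match for $x$
whose coordinates are correct to within a factor $\beta^D\le1+\eta/2$.  The number
of rounded vectors is $(\eta^{-1}\ln2n)^{O(b)}$.  This is at most
$(b/\eta)^{O(b)}\cdot2n$, since $u^i\le i!\,e^u$.
\end{proof}

Now suppose that all vectors are nondecreasing, $x_1\le\cdots\le x_q$, and call
$x_q$ the {\sl mass} of $x$.  (In this subsection $q$ and $m$ are arbitrary
positive integers.)

\begin{lemma}\label{lem:core}
For nondecreasing vectors with $q$ coordinates, we can compute in time
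$(2+m/q)^{O(q)}$ a list such that every selection $x$ of mass at most $m$ is
matched by a listed $y$ with $\|y-x\|_\infty\le1$.
\end{lemma}

For $q=m$, Lemma~\ref{lem:trim} would give $2^{O(m\log m)}$ instead of $2^{O(m)}$.
To remove the logarithm we split $x$ recursively, an idea used for integer
programs by Jansen and Rohwedder \cite{JR}, and approximate the parts with
\emph{less} relative precision than the whole.  We make their errors cancel by
choosing each part against the error accumulated so far, as in Blackwell's
approachability argument \cite{Blackwell}.  The few coordinates that still drift
are frozen, as in discrepancy algorithms such as \cite{LM}.

\begin{proof}
By repeating the last coordinate and increasing $m$, assume that $q$ and $m$ are
powers of two with $m\ge2q$.  Call a quantity {\sl small} if it is
$(m/q)^{O(q)}$.  Let $h=1+\log_2q$, and note that $m^{O(h)}$ is small.  Put
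$K_0=M_0=m$, $K_\ell=2^{1-\ell}q$ for $1\le\ell\le h$, and
\[
\rho_\ell=K_\ell/K_{\ell+1},\qquad \tau_\ell=2^{24}\rho_\ell^6,\qquad
M_{\ell+1}=M_\ell/\tau_\ell,\qquad p_\ell=M_\ell/K_\ell .
\]
For $\ell<h$, let $\mathcal C_\ell$ be the set of vectors $(v_j^2z_j)_{j\le q}$
with $v\in\mathbb Z_{\ge0}^q$, $\|v\|_1\le48K_\ell$, $z\in\mathbb Z^q$ and
$\|z\|_\infty\le\tau_\ell$.  These vectors have norm $m^{O(1)}$.  The size of
$\mathcal C_0$ is at most $\binom{q+48m}q(2\tau_0+1)^q$, which is small.  For
$\ell\ge1$, only $48K_\ell$ entries of $z$ matter and $\tau_\ell=2^{30}$, so
$|\mathcal C_\ell|=2^{O(\ell K_\ell)}$.  As $\sum_{\ell\ge1}\ell K_\ell=O(q)$, the
product of all the $|\mathcal C_\ell|$ is small.

A {\sl test of level $\ell$} consists of $w\in\mathbb Z_{\ge0}^q$ with
$\|w\|_1\le K_\ell$, and one vector $c_i\in\mathcal C_i$ for each $i<\ell$.  The
number of tests is small.  A vector $u$ {\sl passes} the test if
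\begin{equation}\label{eq:test}
(1+w_j)|u_j|\le p_\ell\quad(j\le q),\qquad
|\ip{c_i}{u}|\le\Bigl(1-\frac{\ell}{h+1}\Bigr)M_\ell\quad(i<\ell).
\end{equation}
For $\ell=h,h-1,\ldots,0$ we construct a list $\mathcal F_\ell$ with the following
property: \emph{for every partial selection $x$ of mass at most $M_\ell$ and every
test of level $\ell$, some $y\in\mathcal F_\ell$ matches $x$ and is such that
$y-x$ passes the test.}  Since $p_0=1$, the list $\mathcal F_0$ proves the lemma.

Fix $\ell$, $x$ and a test, and drop the subscript $\ell$ from $K,M,p,\rho,\tau$.
Group the indices $j$ by the value of $\lfloor4x_j/p\rfloor$; there are at most
$4K+1$ groups.  Let $J$ consist of the first and last index of each group, together
with the support of $w$.  Put $v_j=4(1+w_j)$ for $j\in J$ and $v_j=0$ otherwise.
Then $|J|\le11K$ and $\|v\|_1\le48K$.  By monotonicity, any partial selection $y$
satisfies
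\begin{equation}\label{eq:J}
v_j|y_j-x_j|\le p\ \text{ for all }j\in J
\quad\Longrightarrow\quad
(1+w_j)|y_j-x_j|\le p/2\ \text{ for all }j .
\end{equation}

\emph{The last level.}  If $\ell=h$ then $K=1$.  By \eqref{eq:J} it suffices to
approximate, to within $M/(8h+8)$, the at most 11 coordinates in $J$ and the inner
products with the positive and negative parts of each $c_i$.  These are $O(h)$
nonnegative additive quantities, and on $x$ they are at most $m^{O(1)}M$.  We
apply Lemma~\ref{lem:trim} for every possible $J$ and $c_0,\ldots,c_{h-1}$, and let
$\mathcal F_h$ be the union of the lists.  The time is small.

\emph{Choosing the parts.}  Now let $\ell<h$.  Scan the slots of $x$, alternately
taking a maximal run of mass at most $M/\tau$ and one single slot.  A run and the
slot after it have mass more than $M/\tau$.  So $x$ consists of runs
$x^1,\ldots,x^\tau$, possibly empty, and fewer than $\tau$ single slots.  We choose
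matches $y^1,\ldots,y^\tau\in\mathcal F_{\ell+1}$ for the runs, in order.  This
choice is only part of the analysis.  Write
\[
e^i_j=v_j(y^i_j-x^i_j)/p .
\]
All $j\in J$ are initially {\sl active}.  Let $E_j$ be the sum of the $e^i_j$ over
the past steps at which $j$ was active.  As soon as $|E_j|>1/2$, the index $j$
becomes {\sl frozen} for good.  We choose $y^i$ using the test
$(w',c_0,\ldots,c_{\ell-1},c_\ell)$, where
\[
w'_j=\begin{cases}4\rho v_j&\text{if $j$ is frozen,}\\
\lfloor v_j/(96\rho)\rfloor&\text{otherwise,}\end{cases}
\qquad
(c_\ell)_j=\begin{cases}v_j^2\lfloor\tau E_j\rfloor&\text{if $j$ is active,}\\
0&\text{otherwise.}\end{cases}
\]
Clearly $c_\ell\in\mathcal C_\ell$.  We show by induction on $i$ that
$\|w'\|_1\le K/\rho$, so that this is a test of level $\ell+1$.

Let $\gamma=96\rho^2/\tau$.  Since $p_{\ell+1}=\rho p/\tau$, a step that uses a
valid test has
\begin{equation}\label{eq:steps}
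|e^i_j|\le\gamma\ \text{ for active }j,\qquad
|e^i_j|\le1/(4\tau)\ \text{ for frozen }j .
\end{equation}
It also has $|\ip{c_\ell}{y^i-x^i}|\le M/\tau=Kp/\tau$.  Summing over active $j$,
\[
\sum v_jE_je^i_j\le\frac{\ip{c_\ell}{y^i-x^i}}{\tau p}+\frac1\tau\sum v_j|e^i_j|
\le\frac K{\tau^2}+\frac{48K\gamma}\tau .
\]
Such a step therefore increases the potential $\Phi=\sum_jv_jE_j^2$ by at most
\[
2K/\tau^2+96K\gamma/\tau+48K\gamma^2\le50K\gamma^2 .
\]
After at most $\tau$ steps we have $\Phi\le50K\gamma^2\tau\le K/(32\rho^2)$.  The
frozen indices thus have $\sum v_j\le4\Phi\le K/(8\rho^2)$, and at the next step
\[
\|w'\|_1\le4\rho\cdot\frac K{8\rho^2}+\frac{48K}{96\rho}=\frac K\rho .
\]
This completes the induction.

Let $\tilde y$ be $x$ with each $x^i$ replaced by $y^i$; it matches $x$.  By
\eqref{eq:steps}, $|\sum_ie^i_j|\le\frac12+\gamma+\frac14\le1$ for $j\in J$.  Using
\eqref{eq:J}, and adding up the bounds on the inner products over the runs, we get
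\begin{equation}\label{eq:tilde}
(1+w_j)|\tilde y_j-x_j|\le\frac p2\quad(j\le q),\qquad
|\ip{c_i}{\tilde y-x}|\le\Bigl(1-\frac{\ell+1}{h+1}\Bigr)M\quad(i<\ell).
\end{equation}

\emph{Computing the list.}  For each test of level $\ell$, start from the empty
partial selections and perform $2\tau$ rounds.  In a round, extend each stored
partial selection to the right in all possible ways by a member of
$\mathcal F_{\ell+1}$, by a single option, or by nothing.  Discard any result of
mass more than $2M$.  Keep only the cheapest $y$ for each interval, each weight,
and each value of the {\sl signature}
\[
\bigl(\lfloor4\tau(1+w_j)y_j/p\rfloor\bigr)_{j\le q},\qquad
\bigl(\lfloor2\tau(h+1)\ip{c_i}{y}/M\rfloor\bigr)_{i<\ell}.
\]
Let $\mathcal F_\ell$ be the union of the final lists.

Follow the at most $2\tau$ parts of $\tilde y$ through these rounds.  Each round
adds an error of at most $p/(4\tau(1+w_j))$ in coordinate $j$, and at most
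$M/(2\tau(h+1))$ in each inner product.  The mass stays at most $M+p\le2M$, so
the candidate is never discarded for its mass.  With \eqref{eq:tilde}, this shows
that some $y\in\mathcal F_\ell$ matches $x$ and satisfies \eqref{eq:test} with
$u=y-x$.

Finally we count signatures.  The nondecreasing sequence $(\lfloor y_j/p\rfloor)_j$
has at most $\binom{q+2K}q$ values.  Given this sequence, the first part of the
signature has at most $\prod_j4\tau(1+w_j)\le(4\tau)^q(1+K/q)^q$ values.  The second
part has $m^{O(h)}$ values.  All these numbers are small.  Thus the size of each
$\mathcal F_\ell$ is bounded independently of the other lists, and the total time
is small.
\end{proof}

\subsection{The approximation schemes}

The next two theorems hold for both the subset and the binary form.  They remain
true if each variable has a price and the total price must not exceed a given
budget.  (Trying every $k$ handles a budget with no cardinality constraint.)

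\begin{theorem}\label{thm:main}
For every $r>1$, the min-min problem can be approximated within ratio $r$ in
deterministic time $B^{O(1)}N^{O(1)}$, where $B$ is given by \eqref{eq:B}.
\end{theorem}

\begin{theorem}\label{thm:others}
For $r=1+\eps\le2$, the same bound holds for the max-min problem.  For the max-max
and min-max problems it holds, whatever the spread, with
$m=\lceil1/\sqrt\eps\rceil$ in \eqref{eq:B}.  In particular these two problems can
be approximated within $1+\eps$ in time $2^{O(1/\sqrt\eps)}N^{O(1)}$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:others}]
We speak of the {\sl minimum case} or the {\sl maximum case} according to the
statistic.  Let $x$ be an optimal selection.  To {\sl guess} a fact about $x$ means
to try all possibilities.  We output the best feasible selection produced under
any guess, so it suffices to analyze the correct guesses.

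Choose a power of two $\delta$ as follows.  If $r\le4$, let $\delta$ be within a
factor 2 of $c\sqrt{r-1}$, for a sufficiently small constant $c$.  If $r>4$, let
$\delta\le\frac1{51}\ln(r/3)<2\delta$.  Put $\xi=\min(\delta^2,1/100)$.

\emph{Preliminaries.}  In the binary form each pair is a slot.  In the subset form
the options in slot $i$ are to take $Y_i$, with weight 1, or to skip it, with
weight 0.  Any match of $x$ is then feasible.  We will attach up to two further
weights, of size polynomial in $N/\xi$, and pack all the weights into one integer
in mixed radix.

A selection has value 0 exactly when some selected variable (in the minimum case)
or every selected variable (in the maximum case) is identically 0.  Instances with
optimum 0 are therefore easy, and we may assume that the optimum lies between
$2^{-O(N)}$ and $2^{O(N)}$.

In the minimum case, delete the variables that are identically 0.  The objective
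is the product of $\Pr\{\min>0\}$ and the objective for the variables conditioned
on being positive.  Give each variable a further weight within 1 of
$-(n/\xi)\ln\Pr\{Y_i>0\}$.  Any match of $x$ then has the same first factor as $x$,
up to a ratio $e^{2\xi}$.  So we may pass to the conditioned variables and scale
their values to lie in $[1,R]$.  We take $R\ge4$ to be the least power of two for
which this is possible, and put $H=\lceil\ln R\rceil$.  Then $1+H/\delta=O(m)$.  If
$r>4$, we also round the values down to powers of a rational number in
$[e^{\delta/2},e^\delta]$.  This loses a factor of at most $e^\delta$ and leaves
$O(q)$ values.

For an option $o$ that takes a variable $Y$, let $L_o(t)=-\ln\Pr\{Y>t\}$ in the
minimum case and $L_o(t)=-\ln\Pr\{Y\le t\}$ in the maximum case.  For a skip let
$L_o=0$.  These step functions are all monotone in the same direction.  Write
$y(t)$ for the sum of the $L_o(t)$ over the options of a selection $y$.  In the two
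cases the objective is, respectively,
\[
f(y)=1+\int_1^Re^{-y(t)}\,dt\qquad\text{and}\qquad
f(y)=\int_0^\infty\bigl(1-e^{-y(t)}\bigr)\,dt .
\]
Cap each $L_o$ at a number $\Lambda=O(N)$ and round it to $O(N)$ bits, preserving
monotonicity and zeros.  With suitable constants this changes every objective value
by at most $\xi f(x)$.  From now on $f$ refers to the rounded functions, and
$y(t)\le n\Lambda$.

\emph{Variable precision.}  Large values of $x(t)$ need not be reproduced
accurately.  Define the nondecreasing function
\[
s(z)=\begin{cases}
\min\bigl\{\delta(1+z/H)^2,\ (H+z)/8\bigr\}&\text{in the minimum case,}\\[2pt]
\min\bigl\{\delta(\delta+\sqrt z+z^2),\ (1+z)/8\bigr\}&\text{in the maximum case.}
\end{cases}
\]
Form a grid that starts at 0, in which the gap after a point $z$ is the largest
power of two not exceeding $s(z)$.  For any $z\ge0$ let $\underline z$ be the last
grid point not exceeding $z$, and let $\sigma(z)\le s(z)$ be the gap after
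$\underline z$.

An interval $[z,2z]$ contains at most $1+2z/s(z)$ grid points.  In the minimum case
this is $O(1+H^2/(\delta z))$, and $[0,H]$ contains $O(m)$ points.  In the maximum
case it is $O(1+\min(\sqrt z,1/z)/\delta)$, and $[0,\delta^2]$ contains $O(1)$
points.  Summing over dyadic intervals, we see that in both cases $[0,n\Lambda]$
contains $K=O(m+\log N)$ grid points.

Suppose we have chosen $q'=O(q)$ {\sl sample points} $t_j$, ordered so that every
$L_o(t_j)$ is nondecreasing in $j$.  Guess the grid points $\underline{x(t_j)}$;
there are at most $\binom{q'+K}{q'}$ possibilities.  This determines the numbers
$\sigma_j=\sigma(x(t_j))$, which are nondecreasing.  Give option $o$ the
nondecreasing vector
\[
a_j(o)=\sum_{i\le j}\frac{L_o(t_i)-L_o(t_{i-1})}{\sigma_i},
\qquad\text{where }L_o(t_0)\text{ means }0 .
\]
The mass of $x$ is at most $\int_0^{n\Lambda}dz/\sigma(z)\le K$.  By
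Lemma~\ref{lem:core} we obtain a match $y$ of $x$ for which the differences
$D_j=a_j(y)-a_j(x)$ satisfy $|D_j|\le1$.  Summation by parts gives
\begin{equation}\label{eq:close}
|y(t_j)-x(t_j)|=\Bigl|\sigma_jD_j-\sum_{i<j}(\sigma_{i+1}-\sigma_i)D_i\Bigr|
\le2\sigma(x(t_j)).
\end{equation}

\emph{Large ratios.}  Let $r>4$, so that we are solving the min-min problem.  Put a
sample point in each of the $O(q)$ intervals of $[1,R)$ on which all the $L_o$ are
constant.  By \eqref{eq:close}, $y(t)\ge x(t)-50\delta$ where $x(t)\le4H$, and
$y(t)\ge2H$ elsewhere.  Hence $f(y)\le e^{50\delta}f(x)+1/R\le2e^{50\delta}f(x)$.
Including the preliminary losses, the ratio is at most $3e^{51\delta}\le r$.

\emph{Small ratios: the sample points.}  Let $r\le4$.  Guess a power of two $F$ with
$F/2\le f(x)\le F$; there are $O(N)$ choices.  In the maximum case, rescale $t$ so
that $F=1$.  Let $\psi(t)=e^{-x(t)/2}$, and let $\osc_I$ denote its oscillation on
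an interval $I$.  We claim that $[1,R)$ in the minimum case, or $[0,\delta^{-2})$ in
the maximum case, has a partition into $O(q)$ half-open {\sl pieces} with
\begin{equation}\label{eq:osc}
\sum_I|I|\osc_I^2=O(\delta^2F),
\end{equation}
and that this partition can be guessed among $B^{O(1)}$ possibilities.

If $d\le m$, we cut at the values $l_j$.  Otherwise $q=m$ and $B=2^m$, and we use the
adaptive bisection of Birman and Solomjak \cite{BS}.  Given a monotone function on a
unit interval with total oscillation at most 1, and $0<\zeta\le1$, keep bisecting
any interval with $|I|\osc_I^2>\zeta^3$.  At depth $i$ at most
$\min\{2^i,(\zeta^32^i)^{-1/2}\}$ intervals are bisected.  So there are $O(1/\zeta)$
pieces and $\sum|I|\osc_I^2=O(\zeta^2)$.  The partition is described by a binary
tree, that is, by $O(1/\zeta)$ bits.

In the minimum case apply this, suitably scaled, to each block $[2^i,2^{i+1})$ with
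$\zeta=\delta$.  There are $O(H/\delta)$ pieces.  The block contributes
$O(\delta^22^i\psi(2^i)^2)$, and $\sum_i2^i\psi(2^i)^2\le2f(x)$ by monotonicity.  In
the maximum case $1-\psi(t)\le1-e^{-x(t)}\le1/t$, again by monotonicity.  Use
$\zeta=\delta$ on $[0,1)$, and $\zeta=\delta2^{i/4}\le1$ on $[2^i,2^{i+1})$ for
$1\le2^i<\delta^{-2}$.  The latter block has oscillation at most $2^{-i}$ and
contributes $O(\delta^22^{-i/2})$.  There are $O(1/\delta)$ pieces in all.  This
proves the claim.

In the maximum case add one more piece, the {\sl tail} $[\delta^{-2},\infty)$.  In
each piece $I$ take two sample points, at which all the $L_o$ attain their least and
greatest values on $I$.  Let $z_I\le z'_I$ be the values of $x$ at these points, and
put
\[
\alpha_I=z_I-2s(z_I),\qquad
\beta_I=\underline{z'_I}+3\sigma(z'_I)\le z'_I+3s(z'_I).
\]
By \eqref{eq:close} and monotonicity, $x(t)$ and $y(t)$ lie in $[\alpha_I,\beta_I]$
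throughout $I$.

\emph{Small ratios: the error.}  The numbers $\beta_I$ are known from our guesses.
Let $\mu(t)=e^{-\beta_I}$ on $I$, and let $\Gamma(y)=\int\mu(t)y(t)\,dt$.  Since
$\mu(t)\le e^{-x(t)}$, we have $\Gamma(x)\le n\Lambda F$ in both cases.  Before
applying Lemma~\ref{lem:core}, compute for each option an integer within 1 of
$n\Gamma(o)/(\delta^2F)$ and make it a further weight.  Delete the options for which
this weight exceeds $n^2\Lambda/\delta^2+1$; they do not occur in $x$.  Then
$|\Gamma(y)-\Gamma(x)|\le2\delta^2F$, and so
\begin{equation}\label{eq:error}
|f(y)-f(x)|\le2\delta^2F+\int\Bigl|\int_{x(t)}^{y(t)}\bigl(e^{-u}-\mu(t)\bigr)du\Bigr|\,dt .
\end{equation}
On a piece $I$, the inner integral has absolute value at most
\[
\int_{\alpha_I}^{\beta_I}2e^{-u/2}\bigl(e^{-u/2}-e^{-\beta_I/2}\bigr)du=2\omega_I^2,
\qquad\text{where }\omega_I=e^{-\alpha_I/2}-e^{-\beta_I/2}.
\]
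Moreover $\omega_I\le\osc_I+\eta(z_I)+\eta(z'_I)$, where
$\eta(z)=3s(z)\,e^{-(z-3s(z))/2}$.

In the minimum case, $s(z)\le25\delta$ for $z\le4H$, while
$\eta(z)\le3\delta(1+z)^2e^{-z/4}$ for $z>4H$.  So
$\eta(z)=O(\delta e^{-z/2}+\delta/\sqrt R)$, and for every $t\in I$,
\[
\omega_I=O\bigl(\osc_I+\delta\psi(t)+\delta/\sqrt R\bigr).
\]
Squaring, integrating and using \eqref{eq:osc}, we find that \eqref{eq:error} is
$O(\delta^2F)$.

In the maximum case,
$\eta(z)=O(\delta(\delta+\sqrt z+z^2)e^{-5z/16})=O(\delta^2+\delta\sqrt{1-e^{-z/2}})$.
Since $\delta\sqrt{\osc_I}\le\delta^2+\osc_I$, for every $t\in I$ we have
\[
\omega_I=O\bigl(\osc_I+\delta^2+\delta\sqrt{1-\psi(t)}\bigr).
\]
As $\int(1-\psi)\le1$, the interval $[0,\delta^{-2})$ contributes $O(\delta^2)$ to
\eqref{eq:error}.  On the tail $x(t)\le2\delta^2$, so $\beta_I=O(\delta^2)$.  There
the inner integral has absolute value at most
\[
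\beta_I\,(x(t)+y(t))=O(\delta^2)\bigl((1-e^{-x(t)})+(1-e^{-y(t)})\bigr).
\]

In both cases, then, $|f(y)-f(x)|=O(\delta^2)(f(x)+f(y))$.  This bound is two-sided,
so for $c$ small enough it gives ratio $r$ in either direction of optimization.

\emph{Running time.}  The weights are polynomial in $N/\xi$, and $1/\xi=O(m^2)$.  The
number of guesses for the grid points, and the exponential factor in
Lemma~\ref{lem:core}, are both $(2+K/q')^{O(q')}$.  Since $K=O(m+\log N)$ and
$q'=O(q)$,
\[
\Bigl(2+\frac K{q'}\Bigr)^{q'}\le
\Bigl(2+\frac{O(m)}{q'}\Bigr)^{q'}\Bigl(1+\frac{O(\log N)}{q'}\Bigr)^{q'}
\le B^{O(1)}N^{O(1)} .
\]
The remaining guesses multiply the time by $B^{O(1)}O(N)$.
\end{proof}

\section{Unbounded $R$}\label{sec:unbounded}

We now return to the question left open in \cite{EL}.  Without a bound on the
spread, the max-min problem is essentially as hard to approximate as independent
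set.  (For related hardness of choosing $k$ sets with a large intersection, see
\cite{Xavier}.)

\begin{theorem}
In either form, the max-min problem with $d\ge2$ values can be approximated within
ratio $d-1$ in polynomial time.  For every $\eta>0$, it is NP-hard to approximate
within ratio $d^{1-\eta}$.
\end{theorem}

\begin{proof}
Each of the $d-1$ products in \eqref{eq:parts} can be maximized greedily.  The best
of the resulting selections achieves ratio $d-1$.

For the hardness, take a graph on the vertices $1,\ldots,\nu$, with $\nu\ge2$.  Let
$A_{ij}$ be 1 if $i$ and $j$ are adjacent, $-1$ if $i=j$, and 0 otherwise.  Put
$l_0=0$, and for $1\le i,j\le\nu$ put
\[
l_j-l_{j-1}=\nu^{2j\nu-1},\qquad
\Pr\{Y_{i,0}\ge l_j\}=\nu^{-2j},\qquad
\Pr\{Y_{i,1}\ge l_j\}=\nu^{-2j-A_{ij}} .
\]
The probabilities are nonincreasing in $j$, and all numbers have polynomial length.
Let $S$ be the set of $i$ for which $Y_{i,1}$ is selected.  The $j$th term of
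\eqref{eq:parts} is $\nu^{-1-\sum_{i\in S}A_{ij}}$.  This is 1 if $j$ belongs to $S$
and has no neighbor in $S$, and at most $1/\nu$ otherwise.  The vertices of the first
kind form an independent set.  So the optimum is at least the independence number,
and a selection of value $f$ yields an independent set of size at least
$\max(1,f-1)\ge f/2$.  Since $d=\nu+1$, the claim follows from Zuckerman's theorem
\cite{Z} that independent set is NP-hard to approximate within $\nu^{1-\eta}$ for
every $\eta>0$.

The variables $Y_{i,0}$ are identically distributed.  Hence, as in \cite{EL},
choosing any $\nu$ of the $2\nu$ variables is equivalent to a binary selection, and
the result holds for the subset form too.
\end{proof}

Replacing each variable $Y$ by $l_{d-1}-Y$ shows that the exact min-max problem with
variable $d$ is NP-hard as well.

\end{document}
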